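\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\epsilon}

\title{$2$-factors with $k$ cycles in Hamiltonian graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n$ be sufficiently large and let $k\geq1$.
We prove that if an $n$-vertex graph of minimum degree at least $20(k\log n)^{1/7}n^{6/7}$ has a $2$-factor with at most $k$ cycles, then it has one with exactly $k$ cycles.
This gives a short and self-contained proof, with explicit exponents, of a recent theorem of Espuny D\'iaz, Gir\~ao, Granet and Kronenberg.
\end{abstract}

\maketitle

\section{Introduction}

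A graph is \emph{Hamiltonian} if it has a \emph{Hamilton cycle}, that is, a cycle containing all of its vertices.
By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces such a cycle in every graph on $n\geq3$ vertices.

A Hamilton cycle is the connected case of a \emph{$2$-factor}, a union of vertex-disjoint cycles which covers the vertex set.
Brandt, Chen, Faudree, Gould and Lesniak~\cite{BCFGL} proved that minimum degree $n/2$ also forces a $2$-factor with exactly $k$ cycles whenever $n\geq4k$.
Unbalanced complete bipartite graphs show that both results are sharp.
These graphs have no $2$-factor at all, so one may hope for a much weaker degree condition in graphs which are already known to be Hamiltonian.

This question goes back to Faudree, Gould, Jacobson, Lesniak and Saito~\cite{FGJLS}, who obtained the bound $5n/12+2$ for $k=2$.
For fixed $k$ and large $n$, S\'ark\"ozy~\cite{Sar} obtained $(1/2-c)n$ for some $c>0$.
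DeBiasio, Ferrara and Morris~\cite{DFM} lowered this to $(2/5+o(1))n$, and Buci\'c, Jahn, Pokrovskiy and Sudakov~\cite{BJPS} to $o(n)$.
Recently, Espuny D\'iaz, Gir\~ao, Granet and Kronenberg~\cite{EGGK} saved a power of~$n$.
Their theorem also lets $k$ grow and weakens the assumption of Hamiltonicity.

\begin{theorem}[\cite{EGGK}]\label{thm:main}
For every $\delta\in(0,1]$ there are $\eps>0$ and $n_0\in\mathbb N$ with the following property.
If $n\geq n_0$ and $1\leq k\leq n^{1-\delta}$ are integers, and an $n$-vertex graph $G$ with $\delta(G)\geq n^{1-\eps}$ has a $2$-factor with at most $k$ cycles, then $G$ has a $2$-factor with exactly $k$ cycles.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}.
We prove the following explicit version, which shows that any positive $\eps<\delta/7$ will do.

\begin{theorem}\label{thm:explicit}
For all sufficiently large $n$, the following holds for every integer $k\geq1$.
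If an $n$-vertex graph $G$ with
\[\delta(G)\geq 20(k\log n)^{1/7}n^{6/7}\]
has a $2$-factor with at most $k$ cycles, then $G$ has a $2$-factor with exactly $k$ cycles.
\end{theorem}

We keep the overall plan of~\cite{EGGK}, which is to use a lemma of Thomassen~\cite{Tho97} to place many $4$-cycles along a $2$-factor and then to switch along them.
In~\cite{EGGK} this plan requires a vertex partition obtained by a form of dependent random choice, a two-level optimisation over families of edge sets in all parts at once, and two extremal theorems on graph drawings.
We replace the first two by a single greedy rule, and the third by one application of the pigeonhole principle.
We also include the short proof of Thomassen's lemma, so the argument rests on no outside results.

\section{Notation}

Graphs are finite and simple, logarithms are natural, and $[t]\coloneqq\{1,\dots,t\}$.
We write $\delta(G)$ for the minimum degree of $G$ and $N_G(S)$ for the set of vertices with a neighbour in~$S$.
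The graph $G-S$ is obtained by deleting the vertices of $S$, and $G\setminus F$ by deleting the edges of~$F$.
When convenient, we regard a set of edges as a spanning subgraph.
A matching $M\subseteq E(F)$, with set of endpoints $V(M)$, is \emph{induced} in $F$ if no other edge of $F$ has both ends in $V(M)$.

Two edges of $G$ are \emph{partners} if they can be written as $xy$ and $zw$ with $yz,wx\in E(G)$.
Thus disjoint partners are opposite edges of a $4$-cycle~$C_4$.
To simplify the counting, we allow partners to intersect or coincide, but a \emph{pair of partners} always means an unordered pair of distinct edges.

\section{Proof overview}

\subsection{\texorpdfstring{$C_4$}{C4}-switches}

Suppose that $xy$ and $zw$ are a pair of partners, written as above, in an induced matching of a $2$-factor.
Replacing them by $yz$ and $wx$ gives another $2$-factor.
Following~\cite{EGGK}, we call this a \emph{$C_4$-switch}.
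A switch raises the number of cycles by at most one, so it is enough to find a sequence of switches which ends with \emph{at least} $k$ cycles.
If there are many pairs of partners, then $2k$ of them line up to form a ladder as in Figure~\ref{fig:ladder}, and switching all of these cuts out at least $k$ cycles.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \h/\x in {1/0,2/3,3/6}{
  \draw[dotted,thick] (\x,1.2)--(\x+1,1.2) node[midway,above]{$e_{i_{\h}}$};
  \draw[dotted,thick] (\x,0)--(\x+1,0) node[midway,below]{$e_{j_{\h}}$};
  \foreach \s in {0,1}{
    \draw[very thick] (\x+\s,0)--(\x+\s,1.2);
    \fill (\x+\s,0) circle (2pt);
    \fill (\x+\s,1.2) circle (2pt);}}
\foreach \h/\x in {1/1,2/4}{
  \draw[very thick] (\x,1.2)--(\x+2,1.2) node[midway,above]{$P_{\h}$};
  \draw[very thick] (\x,0)--(\x+2,0) node[midway,below]{$Q_{\h}$};}
\foreach \y in {0,1.2}{\draw[very thick] (-.7,\y)--(0,\y) (7,\y)--(7.7,\y);}
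\end{tikzpicture}
\caption{Three switches in a ladder. The dotted edges are deleted and the vertical edges are added, closing each $P_h\cup Q_h$ into a cycle.}
\label{fig:ladder}
\end{figure}

\subsection{Finding a matching with many pairs of partners}

We build the matching $M$ one edge at a time.
We do not fix the $2$-factor, and ask only that $M$ be induced in \emph{some} $2$-factor with at most $k$ cycles.
The key is to consider the graph $A$ of all edges which could be added next.
Thomassen's lemma implies that $A$ is dense, so $A$ itself contains many copies of~$C_4$.
This is why we need no information about common neighbourhoods in~$G$.

If some edge of $A$ has many partners in $M$, we add it.
Otherwise we add an edge of $A$ with many partners in~$A$.
A step of the second kind gives a new partner to many edges which so far have few, so such steps are rare.
This rule is in the spirit of the maximum-degree algorithm of Kleitman and Winston~\cite{KW}, which underlies the graph container method.

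\section{Preliminaries}

\subsection{Counting \texorpdfstring{$C_4$}{C4}'s}

The first lemma is the standard Cauchy--Schwarz count of $4$-cycles.

\begin{lemma}\label{lem:C4}
Let $A$ be a set of $m\geq1$ edges in an $n$-vertex graph.
Then some edge of $A$ has at least $4m^3/n^4$ partners in~$A$.
\end{lemma}

\begin{proof}
The number of quadruples $(x,y,z,w)$ with $xy,yz,zw,wx\in A$ is
\[\sum_{x,z}|N_A(x)\cap N_A(z)|^2\geq\frac1{n^2}\Bigl(\sum_{x,z}|N_A(x)\cap N_A(z)|\Bigr)^2=\frac1{n^2}\Bigl(\sum_y|N_A(y)|^2\Bigr)^2\geq\frac{16m^4}{n^4}.\]
In each quadruple the edges $xy$ and $zw$ are partners, and at most four quadruples give the same ordered pair $(xy,zw)$ of edges.
Now average over the first edge.
\end{proof}

\subsection{Thomassen's lemma}

The next lemma is due to Thomassen~\cite{Tho97}, and we state it in the form used in~\cite{EGGK}.
The proof is his, and relies on Thomason's lollipop argument~\cite{Tho78}.

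\begin{lemma}[Thomassen]\label{lem:thomassen}
Let $C$ be a Hamilton cycle of a graph $G$, and let $S$ be a non-empty set of vertices, no two of which are adjacent in~$C$.
If every vertex of $N_C(S)$ is joined to $S$ by an edge of $G\setminus C$, then $G$ has a Hamilton cycle $C'\neq C$ with $C'-S=C-S$.
\end{lemma}

\begin{proof}
We may assume that $G$ consists of $C$ and exactly one further edge from each vertex of $N_C(S)$ to~$S$.
Then the vertices of $N_C(S)$ have degree~$3$, and $G-S=C-S$ is a disjoint union of $|S|$ paths.
Fix an edge $sy$ of $C$ with $s\in S$, and let $\mathcal P$ be the set of Hamilton paths of $G$ whose first two vertices are $s,y$.

Let $P\in\mathcal P$ end at~$x$.
Each component of $P-S$ is directly preceded on $P$ by its own vertex of~$S$, so there are at most $|S|$ components.
As $P-S$ is a spanning subgraph of $C-S$, it follows that $P-S=C-S$ and that every vertex of $S$ has a successor on~$P$.
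Hence $x$ is an end of a path of $C-S$, and so has degree $3$ in~$G$.

Let $xz$ be one of the two edges at $x$ which are not in~$P$.
If $z\neq s$, then adding $xz$ and deleting the edge from $z$ to its successor gives another path in~$\mathcal P$.
This operation is reversible, so it defines a graph on $\mathcal P$, in which $P$ has degree $1$ if $xs\in E(G)$ and degree $2$ otherwise.
The paths of degree $1$ correspond bijectively to the Hamilton cycles through~$sy$, and their number is even.
So there is such a cycle $C'=P+xs$ other than~$C$, and $C'-S=P-S=C-S$.
\end{proof}

To pass to $2$-factors, we link the cycles by auxiliary edges, as in~\cite[Section~5.4]{EGGK}.

\begin{corollary}\label{cor:thomassen}
Let $F$ be a $2$-factor of a graph $G$ with $\ell$ cycles, and let $S$ be a non-empty set of vertices, no two of which are within distance $2$ in~$F$.
If every vertex of $N_F(S)$ is joined to $S$ by an edge of $G\setminus F$, then $G$ has a $2$-factor $F'\neq F$ with at most $\ell$ cycles such that $F'-S=F-S$.
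\end{corollary}

\begin{proof}
By the spacing of $S$, the $i$th cycle of $F$ has an edge $p_iq_i$ disjoint from~$S$.
Replace these $\ell$ edges by the edges $q_ip_{i+1}$ (indices modulo~$\ell$), which need not lie in~$G$.
The result is a spanning cycle $C$ which has the same edges at $S$ as~$F$.
Apply Lemma~\ref{lem:thomassen} in $G\cup C$ to obtain~$C'$.
Since $C'-S=C-S$, we can undo the replacement in $C'$, and this gives a $2$-factor $F'\neq F$ of $G$ with $F'-S=F-S$.
Deleting $\ell$ edges from $C'$ leaves $\ell$ paths, so $F'$ has at most $\ell$ cycles.
\end{proof}

\section{Proof}

Throughout this section, $n$ is sufficiently large, $k\geq1$ is an integer, and
\[d\coloneqq20(k\log n)^{1/7}n^{6/7}.\]
We fix an $n$-vertex graph $G$ with $\delta(G)\geq d$ which has a $2$-factor with at most $k$ cycles.
Call a set $M\subseteq E(G)$ \emph{feasible} if it is an induced matching in some $2$-factor of $G$ with at most $k$ cycles.
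In particular, the empty set is feasible.
For feasible $M$, let
\[A(M)\coloneqq\{e\in E(G)\setminus M: M\cup\{e\}\text{ is feasible}\}.\]
We show that $A(M)$ is large in Section~\ref{sec:extend}, construct a feasible set with many pairs of partners in Section~\ref{sec:greedy}, and carry out the switches in Section~\ref{sec:switch}.

\subsection{Extending a matching}\label{sec:extend}

We apply Corollary~\ref{cor:thomassen} to a random set~$S$.
Random sets were used in this way by Thomassen~\cite{Tho98}, and with prescribed edges to be preserved in~\cite{GJLSZ,EGGK}.

\begin{lemma}\label{lem:extend}
If $M$ is feasible and $|M|\leq d/100$, then $|A(M)|\geq d^2/100$.
\end{lemma}

\begin{proof}
Let $F$ be a $2$-factor witnessing that $M$ is feasible, and suppose that $A\coloneqq A(M)$ has fewer than $d^2/100$ edges.
Let $B$ consist of $V(M)\cup N_F(V(M))$ and all vertices of degree at least $d/2$ in~$A$.
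Then $|B|\leq4|M|+4|A|/d\leq2d/25$.
Set
\[W\coloneqq V(G)\setminus(B\cup N_F(B))\qquad\text{and}\qquad G'\coloneqq G\setminus(F\cup A).\]
In $G'$, every vertex outside $B$ has at least $d/2-2-3|B|\geq d/4$ neighbours in~$W$.

Form $S$ by picking each vertex of $W$ independently with probability~$n^{-2/3}$.
The probability that two vertices of $S$ are within distance $2$ in $F$ is at most $2n\cdot n^{-4/3}=o(1)$.
The probability that some vertex outside $B$ has no $G'$-neighbour in $S$ is at most $n\exp(-n^{-2/3}d/4)=o(1)$.
Fix $S$ for which neither event occurs.
Then $S$ is non-empty, and $S\cup N_F(S)$ is disjoint from~$B$.
Corollary~\ref{cor:thomassen}, applied in $F\cup G'$, gives a $2$-factor $F'\neq F$ with at most $k$ cycles such that $F'-S=F-S$.

Take an edge $e$ of $F'\setminus F$, and note that $e$ lies in~$G'$.
Every vertex of $B$ keeps both of its $F$-edges in $F'$, because these edges avoid~$S$.
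Hence $M$ is still an induced matching in $F'$, and $e$ has no end in~$B$.
As $B$ contains $V(M)$ and all its neighbours in $F'$, the set $M\cup\{e\}$ is an induced matching in~$F'$.
Thus $e\in A$, which contradicts the definition of~$G'$.
\end{proof}

\subsection{Finding a matching with many pairs of partners}\label{sec:greedy}

\begin{lemma}\label{lem:greedy}
There is a feasible set of $t\coloneqq\lfloor d/100\rfloor$ edges which contains at least $2kt(3+\log n)$ pairs of partners.
\end{lemma}

\begin{proof}
Let $T\coloneqq\lceil4k(3+\log n)\rceil\leq5k\log n$ and $D\coloneqq4(d^2/100)^3/n^4$.
Starting from $M=\varnothing$, perform $t$ steps according to the following rule.
\begin{itemize}
\item[(a)] If some edge of $A(M)$ has at least $T$ partners in $M$, add one such edge to~$M$.
\item[(b)] Otherwise, add to $M$ an edge of $A(M)$ which has at least $D$ partners in $A(M)$.
\end{itemize}
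The edge required in (b) exists by Lemmas~\ref{lem:C4} and~\ref{lem:extend}, and $M$ remains feasible throughout.

In a step of type (b), at least $D$ edges of $G$ which have fewer than $T$ partners in $M$ gain one more.
This can happen to any given edge at most $T$ times.
The number of steps of type (b) is therefore at most
\[\frac{Tn^2}{2D}\leq\frac{5\cdot10^6}{8}\cdot\frac{kn^6\log n}{d^6}=\frac{5\cdot10^6}{8\cdot20^7}\,d=\frac d{2048}\leq\frac t2.\]
So at least $t/2$ steps are of type (a), and each of them creates at least $T$ new pairs of partners in~$M$.
\end{proof}

\subsection{\texorpdfstring{$C_4$}{C4}-switches}\label{sec:switch}

Finding a ladder amounts to finding many pairwise nested or pairwise crossing edges in a graph with ordered vertices.
For nested edges we use the familiar device of sorting by midpoint.
For crossing edges the sharp bound is due to Capoyleas and Pach~\cite{CP}, but a similar sorting loses only a logarithm, which we can afford.

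\begin{lemma}\label{lem:switch}
If a feasible set $M$ of $t\geq1$ edges contains at least $2kt(3+\log n)$ pairs of partners, then $G$ has a $2$-factor with exactly $k$ cycles.
\end{lemma}

\begin{proof}
Let $F$ witness that $M$ is feasible.
List the vertices of $G$ one cycle of $F$ after another, each in cyclic order.
As $M$ is a matching, we may start each cycle so that the edge from its last vertex to its first is not in~$M$.
Then $M$ consists of edges $e_i=a_ib_i$ for $i\in[t]$, where $b_i$ directly follows $a_i$ and the vertices $a_1,b_1,\dots,a_t,b_t$ occur in this order.
If $e_i$ and $e_j$ are partners with $i<j$, then $E(G)$ contains at least one of the sets
\[\{a_ib_j,\,b_ia_j\}\quad(\text{\emph{non-crossing}}),\qquad\qquad\{a_ia_j,\,b_ib_j\}\quad(\text{\emph{crossing}}).\]
Fix one such set, and call its two members the \emph{rungs} of $(i,j)$.

Label $(i,j)$ by the number $i+j$ if its rungs are non-crossing, and by the pair $(r,\lceil i/r\rceil)$ with $r\coloneqq j-i$ if they are crossing.
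Since $1\leq i\leq t-r$, the number of labels is at most
\[2t+\sum_{r=1}^{t-1}\frac tr\leq t(3+\log n).\]
Hence some $2k$ pairs $(i_1,j_1),\dots,(i_{2k},j_{2k})$ share a label.
In the non-crossing case the sum $i_h+j_h$ is constant.
In the crossing case $j_h=i_h+r$ for a fixed $r$, and the $i_h$ lie among $r$ consecutive integers.
So, after reordering the pairs, we have respectively
\begin{equation}\label{eq:order}
i_1<\dots<i_{2k}<j_{2k}<\dots<j_1\qquad\text{or}\qquad i_1<\dots<i_{2k}<j_1<\dots<j_{2k}.
\end{equation}

Let $F_0\coloneqq F$ and, for $h\in[2k]$, obtain $F_h$ from $F_{h-1}$ by replacing $e_{i_h}$ and $e_{j_h}$ with the rungs of $(i_h,j_h)$.
These switches use disjoint sets of vertices, and no rung lies in $F$ because $M$ is induced.
So every $F_h$ is a $2$-factor of~$G$.
Each switch raises the number of components by at most one, since the first of the two deleted edges lies on a cycle.
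As $F_0$ has at most $k$ cycles, it suffices to show that $F_{2k}$ has at least~$k$.

For $h\in[2k-1]$, let $P_h$ be the interval of the list from $b_{i_h}$ to $a_{i_{h+1}}$.
Let $Q_h$ be the interval from $b_{j_{h+1}}$ to $a_{j_h}$ in the non-crossing case, and from $b_{j_h}$ to $a_{j_{h+1}}$ in the crossing case.
In both cases, a rung of $(i_h,j_h)$ and a rung of $(i_{h+1},j_{h+1})$ match the two ends of $P_h$ to the two ends of $Q_h$ (see Figure~\ref{fig:ladder}).
By~\eqref{eq:order}, all these intervals are pairwise disjoint, and none contains both ends of a deleted edge.
The list passes from one cycle of $F$ to the next at most $k-1$ times, so for at least $k$ values of $h$ this happens inside neither $P_h$ nor~$Q_h$.
For each such $h$, both intervals are paths in $F_{2k}$, and together with the two rungs they form a cycle.
This gives $k$ disjoint cycles in~$F_{2k}$.
\end{proof}

\subsection{Deriving Theorems~\ref{thm:main} and~\ref{thm:explicit}}

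\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Apply Lemma~\ref{lem:switch} to the set given by Lemma~\ref{lem:greedy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix any $0<\eps<\delta/7$.
If $n$ is sufficiently large and $k\leq n^{1-\delta}$, then
\[20(k\log n)^{1/7}n^{6/7}\leq20(\log n)^{1/7}n^{1-\delta/7}\leq n^{1-\eps},\]
so Theorem~\ref{thm:explicit} applies.
\end{proof}

\section{Concluding remarks}

The authors of~\cite{EGGK} note that their $\eps$ depends polynomially on $\delta$, and they ask for the best possible dependence.
For $k\geq2$ and $n\geq2k$, Buci\'c, Jahn, Pokrovskiy and Sudakov~\cite[Proposition~4.1]{BJPS} construct an $n$-vertex Hamiltonian graph of minimum degree $k+1$ in which no $2$-factor has exactly $k$ cycles.
Taking $k=\lfloor n^{1-\delta}\rfloor$ shows that, for $\delta<1$, Theorem~\ref{thm:main} fails with $\eps=\delta$.
The supremum of the admissible values of $\eps$ therefore lies between $\delta/7$ and~$\delta$.
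So the dependence is linear, and what remains is to close this constant-factor gap.

\begin{problem}
Does Theorem~\ref{thm:main} hold for every $\eps<\delta$?
\end{problem}

For fixed $k$, Theorem~\ref{thm:explicit} requires minimum degree $n^{6/7+o(1)}$, whereas even a constant has not been ruled out (see~\cite{FGJLS,BJPS,EGGK}).
A graph with minimum degree of order $\sqrt n$ need not contain any~$C_4$, so going below that order would require other switches.

\end{document}
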